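# A sharp threshold for layered patterns whose maximizers need unboundedly many layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabela, Král', Noel and Pierron proved that the packing density of the layered pattern $(a,1,b,\ell_4,\dots,\ell_k)$ cannot be attained with a bounded number of layers if $a$ is sufficiently large in terms of $b,\ell_4,\dots,\ell_k$. We prove this for every $a\ge\max\{b,2\}+1$, whatever the later layers are. This threshold is best possible for every $b\ge2$. We also allow the singleton layer to occur later in the pattern, and we show that optimal layered permutations of order $n$ have $\Omega(\log n)$ layers. As a consequence, we classify all three-layer patterns.

## 1. Introduction

A permutation is *layered* if it is a direct sum of decreasing permutations, called its *layers*. We write $\sigma=(\ell_1,\dots,\ell_k)$ for the layered permutation with these layer sizes and put $m=\ell_1+\dots+\ell_k$. A layer of size one is a *singleton*.

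Let $d(\sigma,\pi)$ be the density of $\sigma$ in $\pi$. A permutation is *$\sigma$-optimal* if it maximizes this density among permutations of its order. The maximum is non-increasing in the order, and its limit is the *packing density* $p(\sigma)$. For layered $\sigma$, there is a layered $\sigma$-optimal permutation of every order at least $m$ [1].

Let $p_K(\sigma)$ be the largest limiting density of $\sigma$ in layered permutations with at most $K$ layers. Then $p_K(\sigma)\uparrow p(\sigma)$ (Price [6]; see also [2, Section 2]). We call $\sigma$ *bounded* if $p_K(\sigma)=p(\sigma)$ for some $K$, and *unbounded* otherwise. Thus $\sigma$ is unbounded exactly when the number of layers tends to infinity along every asymptotically optimal sequence of layered permutations. Reversing $(\ell_1,\dots,\ell_k)$ does not change $p_K$.

### Previous results

Albert, Atkinson, Handley, Holton and Stromquist [1, Theorem 2.7 and Proposition 2.10] proved that a pattern without singletons is bounded, and that a pattern with $k\ge2$ is unbounded if its first or last layer is a singleton. They conjectured that $\sigma$ is bounded whenever $\ell_1,\ell_k\ge2$ and no two singletons are consecutive.

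Kabela, Král', Noel and Pierron [5] disproved this conjecture. They showed the following.

* For all $b,\ell_4,\dots,\ell_k$ there is $n_0$ such that $(a,1,b,\ell_4,\dots,\ell_k)$ is unbounded for $a\ge n_0$ [5, Theorem 3]. Their proof requires $n_0\ge1+b+\ell_4+\dots+\ell_k$. For $(a,1,2)$ they obtain $n_0=13$.
* If $\ell_1,\ell_k\ge2$ and $\ell_i+\ell_{i+1}>\max\{\ell_1,\ell_k\}$ for all $i<k$, then every optimal layered permuton has finitely many layers [5, Theorem 4]. In particular, $(a,1,a)$ is bounded for $a\ge2$.

These results are reported in the recent account [3], and I know of no later improvement.

### New results

**Theorem 1.** Let $r\ge1$ and
$$\sigma=(\ell_1,\dots,\ell_r,\,1,\,b,\,\ell_{r+3},\dots,\ell_k),$$
where the layers after $b$ are arbitrary and may be absent. Suppose that
$$\min\{\ell_1,\dots,\ell_r\}\ \ge\ \max\{b,2\}+1+\ln r.$$
Then $\sigma$ is unbounded. More precisely, there is $\gamma=\gamma(\sigma)\in(0,1)$ such that
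$$p(\sigma)-p_K(\sigma)\ge\gamma^K\qquad\text{for all }K\ge1,$$
and every layered $\sigma$-optimal permutation of order $n$ has $\Omega(\log n)$ layers.

The case $r=1$ gives the main theorem of [5] with $n_0=\max\{b,2\}+1$ and with a quantitative conclusion. The next two theorems show that the terms $b+1$ and $\ln r$ are both needed.

**Theorem 2.** Let $k\ge2$. Suppose that for every $s$ with $\ell_s=1$ there are indices $h<s<h'$ such that
$$2\le\ell_h\le\ell_{s+1}\qquad\text{and}\qquad2\le\ell_{h'}\le\ell_{s-1}.$$
Then every optimal layered permuton for $\sigma$ has finitely many layers. In particular, $\sigma$ is bounded.

This contains [1, Theorem 2.7]. Taking $h=1$ and $h'=k$, it also contains [5, Theorem 4].

**Theorem 3.** If $a\ge b\ge2$ and $r\ge e^{a+1}$, then the pattern $(a,\dots,a,1,b)$ with $r$ initial layers of size $a$ is bounded.

For $b\ge2$, let $a^*(r,b)$ be the least integer $a$ such that every pattern $(\ell_1,\dots,\ell_r,1,b,\dots)$ with $\ell_1,\dots,\ell_r\ge a$ is unbounded.

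**Corollary 4.**

1. For all $b,\ell_4,\dots,\ell_k\ge2$, the least valid $n_0$ in [5, Theorem 3] is exactly $b+1$.
2. For $b\ge2$, we have $\max\{b+1,\lfloor\ln r\rfloor\}\le a^*(r,b)\le b+1+\lceil\ln r\rceil$.
3. A three-layer pattern $(a,c,b)$ is bounded if and only if $a,b\ge2$ and either $c\ge2$ or $a=b$.
4. If $\sigma=(a,1,b)$ with $a,b\ge2$ and $a\ne b$, then $p(\sigma)-p_K(\sigma)=e^{-\Theta(K)}$.
5. The pattern $(3,1,2)=321465$ is a counterexample of minimum order to the conjecture of Albert et al.

**Method.** Splitting and merging layers are standard in this subject [1, 4, 5]. As in [5], we gain by subdividing the first layer that can host the singleton. The new ingredient is that a random occurrence of $\sigma$ in a maximizer satisfies a Poisson-type moment bound, inequality (2) below. This bound does not involve the pattern, so it yields estimates independent of the later layers.

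## 2. A random occurrence in a maximizer

For a finite sequence $x$ of nonnegative reals, put $|x|=\sum_jx_j$ and
$$F_{[i,i']}(x)=\sum_{j_i<\dots<j_{i'}}x_{j_i}^{\ell_i}\cdots x_{j_{i'}}^{\ell_{i'}},\qquad F=F_{[1,k]}.$$
An empty range $[i,i']$ gives the value $1$. Notation such as $x_{>j}$ denotes the corresponding subsequence.

An *embedding* is a strictly increasing map $\phi$ from $[k]$ to the positions of $x$. Its *weight* is $\prod_ix_{\phi(i)}^{\ell_i}$, so $F(x)$ is the total weight of all embeddings. We have
$$p_K(\sigma)=\frac{m!}{\prod_i\ell_i!}\max\{F(x):x\in\mathbb R_{\ge0}^K,\ |x|=1\}.$$
Comparing sampling with and without replacement shows that a layered permutation $\pi$ of order $n$ with at most $K$ layers satisfies
$$d(\sigma,\pi)\le p_K(\sigma)+m^2/n.\tag{1}$$

Define
$$\Phi(x)=F(x)e^{-|x|},\qquad w_K=\max_{x\in\mathbb R_{\ge0}^K}\Phi(x).$$
Since $F$ is homogeneous of degree $m$, the number $w_K$ equals $p_K(\sigma)$ times a positive constant independent of $K$. For $K\ge k$, every maximizer has $|x|=m$.

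Fix $K\ge k$, take a maximizer and delete its zero entries. This gives a positive sequence $x=(x_1,\dots,x_L)$ with $k\le L\le K$, which we call a *$K$-maximizer*.

Choose an embedding $\phi$ at random, with probability proportional to its weight. Put $N_j=\ell_i$ if $\phi(i)=j$. If $j$ is not in the image of $\phi$, put $N_j=0$ and call $j$ *empty*.

For $t_1,\dots,t_L\ge0$, with the convention $0^0=1$, maximality of $\Phi(x)$ gives
$$\mathbb E\prod_jt_j^{N_j}=\frac{F(t_1x_1,\dots,t_Lx_L)}{F(x)}\le\exp\Big(\sum_j(t_j-1)x_j\Big).\tag{2}$$
The first-order conditions give
$$\partial_jF(x)=F(x),\qquad\text{equivalently}\qquad\mathbb EN_j=x_j.\tag{3}$$

## 3. Proof of Theorem 1

Let $\sigma$ be as in Theorem 1, and let $x$ be a $K$-maximizer with $K\ge k$. Put
$$s=r+1,\qquad a=\min_{i\le r}\ell_i,\qquad\beta=\max\{b,2\}.$$
Thus $\ell_s=1$, $\ell_{s+1}=b$ and $a\ge\beta+1+\ln r\ge3$. Define
$$\eta=\begin{cases}1/20&\text{if }b=1,\\ 1.2\,(b+1)^{-b}&\text{if }b\ge2.\end{cases}$$

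We will split a small piece off $x_s$. Lemma 6 shows that the normalized cost of doing so is less than $\eta$. Lemma 7 shows that the normalized gain is greater than $\eta$.

### 3.1. The first $r$ positions are rarely empty

For $j\le r$, let $q_j=e^{-x_j}$, and put
$$Q=\sum_{\emptyset\ne U\subseteq[r]}\ \prod_{j\in U}q_j=\prod_{j\le r}(1+q_j)-1.$$

**Lemma 5.** $Q\le1.198\,e^{-\beta-1}<0.06$.

*Proof.* Let $j\le r$. If $\phi(i)=j$, then $i\le r$. Hence $N_j=0$ or $N_j\ge a$. By (2), $\mathbb P(N_j=0)\le q_j$, so (3) gives
$$x_j\ge a(1-e^{-x_j}).\tag{4}$$
The function $t/(1-e^{-t})$ is increasing for $t>0$. It is less than $3$ at $t=2.82$, because $e^{-2.82}<0.06$. Thus $x_j>2.82$.

If $a=3$, then $r=1$ and $\beta=2$, and $Q<e^{0.18}e^{-3}<1.198e^{-3}$.

Suppose that $a\ge4$. By (4), we have $x_j>0.94a$, and then
$$a-x_j\le ae^{-0.94a}\le4e^{-3.76}<0.1.$$
Therefore $S=\sum_{j\le r}q_j\le1.11\,re^{-a}\le1.11e^{-\beta-1}<0.06$. Finally, $Q\le e^S-1\le1.06S\le1.198e^{-\beta-1}$. ∎

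### 3.2. The cost of splitting

Set $\phi(0)=0$. For $j\ge s$, define
$$D_j=\frac1{x_j}\sum_{i=1}^r\ell_i\,\mathbb P\big(\phi(i-1)\le r,\ \phi(i)=j\big).$$

**Lemma 6.** For every $j\ge s$, we have $D_j\le0.999\,\eta\,x_j^b$.

*Proof.* On the $i$-th event in the sum, $N_j=\ell_i$ and the set $U$ of empty positions in $[r]$ has size $r-i+1$. In particular, each nonempty $U\subseteq[r]$ corresponds to just one value of $i$.

Apply (2) with multipliers $0$ on $U$, $\ell/x_j$ at $j$, and $1$ elsewhere. This gives
$$\mathbb P(\text{all positions of $U$ are empty and }N_j=\ell)\le\Big(\frac{x_j}{\ell}\Big)^{\ell}e^{\ell-x_j}\prod_{v\in U}q_v.$$
Summing over $U$, we obtain
$$D_j\le Q\max_{i\le r}\ \ell_i^{1-\ell_i}e^{\ell_i}x_j^{\ell_i-1}e^{-x_j}.$$
Now use $t^de^{-t}\le(d/e)^d$ with $d=\ell_i-1-b\ge0$. It follows that
$$D_j\le Qe^{b+1}x_j^b\max_{i\le r}\psi(\ell_i),\qquad\text{where}\quad\psi(\ell)=\frac{(\ell-1-b)^{\ell-1-b}}{\ell^{\ell-1}}.$$
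For real $\ell>b+1$,
$$(\ln\psi)'(\ell)=\ln\Big(1-\frac{b+1}{\ell}\Big)+\frac1\ell<0.$$
Thus $\psi(\ell_i)\le\psi(\beta+1)$. By Lemma 5, $D_j/x_j^b$ is at most $1.198(b+1)^{-b}$ if $b\ge2$, and at most $1.198/(9e)<0.049$ if $b=1$. ∎

### 3.3. The gain from splitting

Put $W=x_1^{\ell_1}\cdots x_r^{\ell_r}/F(x)$. For $s\le j\le L$, define
$$H_j=W\,F_{[s+1,k]}(x_{>j}),\qquad R_j=W\,F_{[s+2,k]}(x_{>j}),\qquad u_j=x_s+\dots+x_j.$$
Also set $u_r=0$. The sequence $R_j$ is non-increasing, $H_L=0$, and
$$H_{j-1}=H_j+x_j^bR_j\qquad(s<j\le L).\tag{5}$$

**Lemma 7.** $R_{s+1}>\eta$.

*Proof.* Suppose not. Then $R_j\le\eta$ for all $j>s$. We will use the numerical bounds
$$\eta(5/4)^b<0.209,\qquad\eta(b+0.3)^b<0.71.\tag{6}$$
For $b=1,2$ these are direct calculations. For $b\ge3$, the left sides are at most $1.2(5/16)^3$ and $1.2e^{-0.7b/(b+1)}\le1.2e^{-0.525}$, respectively.

**Step 1: an inequality for every $j\ge s$.** By (3),
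$$x_s=\mathbb EN_s=x_sD_s+x_sH_s.$$
Lemma 6 gives $H_s\ge1-\eta x_s^b$. By (5),
$$H_j\ge1-\eta\sum_{i=s}^jx_i^b.\tag{7}$$

For an upper bound, replace $x_s,\dots,x_j$ by a single entry equal to $1$. The resulting sequence $x'$ has at most $K$ entries. It satisfies $F(x')\ge H_jF(x)$ and $|x'|=|x|+1-u_j$. Since $\Phi(x')\le\Phi(x)$,
$$H_j\le e^{1-u_j}.\tag{8}$$

Because $H_L=0$, (6) and (7) imply $u_L>5/4$. From now on, let $j$ be the least index with $u_j>5/4$, and put $u=u_{j-1}$ and $z=x_j$. Then $0\le u\le5/4<u+z$. By (7) and (8),
$$1\le f(u,z):=\eta(u^b+z^b)+e^{1-u-z}.\tag{9}$$

**Step 2: the probability $\delta=\mathbb P(N_j>b)$ is at most $1/(8\beta)$.** If $N_j>b$, then $j=\phi(i)$ for some $i\le r$ or some $i\ge s+2$. Let $Z$ be the number of empty positions in $[r]$.

If $Z=0$, then $\phi$ fixes $[r]$, so $N_j>b$ forces $\phi(s+1)<j$. Hence
$$\mathbb P(Z=0,\ N_j>b)\le\sum_{i=s+1}^{j-1}u_{i-1}x_i^bR_i\le\begin{cases}\eta u^2/2&\text{if }b=1,\\ \eta u^{b+1}/6.4&\text{if }b\ge2.\end{cases}\tag{10}$$
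For $b\ge2$, we used $x_i^b\le u^{b-2}x_i^2$ and summed the following consequence of the AM–GM inequality:
$$u_i^3-u_{i-1}^3=3u_{i-1}^2x_i+3u_{i-1}x_i^2+x_i^3\ge(3+2\sqrt3)\,u_{i-1}x_i^2.$$

*Case $b\ge3$.* By (2), $\mathbb P(Z\ge1)\le Q$. Lemma 5 and (10) give
$$b\delta\le1.2\,be^{-b-1}+\frac b4\Big(\frac5{16}\Big)^b.$$
The right side decreases for $b\ge3$ and is less than $0.09$ at $b=3$. Thus $\delta\le1/(8b)$.

*Case $b\le2$.* Since $u\le5/4$, the bound in (10) is at most $u^2/38.4$. By (2),
$$\mathbb P(Z\ge2)\le\sum_{i<i'\le r}q_iq_{i'}\le Q^2/2<0.0018.$$

Suppose that $Z=1$ and $N_j>b$. Then $\phi(r-1)\le r<\phi(r)$. Put $M=N_s+\dots+N_{j-1}$. Either $\phi(r)=j$, in which case $M=0$, or $\phi(s+1)<j$, in which case $M\ge\ell_r+1+b\ge5$. In both cases $0^M+4^{M-5}\ge1$. By (2),
$$\mathbb P(Z=1,\ N_j>b)\le\sum_{i\le r}\mathbb E\big[0^{N_i}(0^M+4^{M-5})\big]\le Q\Big(e^{-u}+\frac{e^{3u}}{1024}\Big).$$
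Altogether,
$$\delta\le\frac{u^2}{38.4}+0.0018+0.06\Big(e^{-u}+\frac{e^{3u}}{1024}\Big).$$
The right side is convex in $u$. It is less than $0.0619$ at $u=0$ and less than $0.0622$ at $u=5/4$. Thus $\delta\le1/16$.

**Step 3: $z\le b+0.3$.** We may assume that $z>b$. Then $\delta>0$, since $z=\mathbb EN_j$. By Jensen's inequality and (2),
$$\mathbb E[N_j\mid N_j>b]\le\ln\frac{\mathbb Ee^{N_j}}{\delta}\le(e-1)z+\ln\frac1\delta.$$
Hence $z\le(1-\delta)b+\delta(e-1)z+\delta\ln(1/\delta)$. Step 2 gives $\delta\le1/16$ and $b\delta\le1/8$, so rearranging yields
$$z-b\le\frac{(e-2)b\delta+\delta\ln(1/\delta)}{1-(e-1)\delta}\le\frac{(e-2)/8+(\ln16)/16}{1-(e-1)/16}<0.295.$$

**Step 4: the contradiction.** The point $(u,z)$ lies in the quadrilateral
$$0\le u\le5/4,\qquad5/4-u\le z\le b+0.3.$$
The function $f$ is convex there, so its maximum is attained at a vertex. The table gives upper bounds for $f$ at the four vertices, using (6) for $b\ge2$.

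| Vertex | $b=1$ | $b\ge2$ |
|---|---|---|
| $(5/4,\,0)$ and $(0,\,5/4)$ | $0.063+0.779$ | $0.209+0.779$ |
| $(0,\,b+0.3)$ | $0.065+0.741$ | $0.71+0.273$ |
| $(5/4,\,b+0.3)$ | $0.128+0.213$ | $0.209+0.71+0.079$ |

Every entry is less than $1$, contradicting (9). ∎

### 3.4. Completing the proof

Write $y=x_s$ and $z=x_{s+1}$. All implied constants below depend only on $\sigma$.

**Splitting.** Let $\theta=1/(2000b)$, and replace $y$ by the two entries $\theta y,(1-\theta)y$, in that order. The weights change as follows.

* Embeddings that avoid position $s$ keep their weight.
* Embeddings with $\phi(s)=s$ keep their total weight, since the singleton may use either piece.
* Embeddings with $\phi(i)=s$ and $i\le r$ retain at least the fraction $(1-\theta)^{\ell_i}\ge1-\theta\ell_i$ of their weight. The total loss is at most $\theta yD_sF(x)$.
* There are new embeddings that put layers $s$ and $s+1$ of $\sigma$ in the two pieces. Their total weight is $\theta(1-\theta)^by^{b+1}R_sF(x)$.

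We have $(1-\theta)^b\ge0.9995$. Lemma 7 gives $R_s\ge R_{s+1}>\eta$, and Lemma 6 gives $D_s\le0.999\eta y^b$. Therefore
$$w_{K+1}-w_K\ge0.0005\,\theta\eta\,y^{b+1}w_K>0.\tag{11}$$
This holds for every $K\ge k$, so $\sigma$ is unbounded.

**Comparing $y$ and $z$.** Replace the entries $y,z$ by variables $\xi,\zeta$, keeping the other entries fixed. Only $r$ positions precede them, so
$$\frac{F(x_{\le r},\xi,\zeta,x_{>s+1})}{F(x)}=\lambda_0+\sum_{i=1}^s\lambda_i(\xi^{\ell_i}+\zeta^{\ell_i})+\sum_{i=1}^s\mu_i\,\xi^{\ell_i}\zeta^{\ell_{i+1}}.\tag{12}$$
The coefficients are nonnegative. They are $O(1)$ because $|x|=m$ and $F(x)\ge e^mw_k$. By the definitions,
$$\mu_s=R_{s+1},\qquad\sum_{i\le r}\ell_i\lambda_iz^{\ell_i-1}=D_{s+1}.$$
Also, $\ell_i+\ell_{i+1}\ge b+1$ for all $i\le s$.

By (3), the two partial derivatives of (12) agree at $(y,z)$. If $y\le z$, this gives
$$\lambda_s+R_{s+1}z^b\le\lambda_s+D_{s+1}+O(yz^{b-1}).$$
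Lemmas 6 and 7 then yield $0.001\eta z^b=O(yz^{b-1})$. Hence $z=O(y)$, which also holds trivially when $y>z$.

**Merging.** Replace $y,z$ by the single entry $y+z$. By (12), the relative loss is at most
$$\sum_{i\le s}\mu_iy^{\ell_i}z^{\ell_{i+1}}=O(y^{b+1}).$$
The new sequence has at most $K-1$ entries, so
$$w_K-w_{K-1}=O(y^{b+1}w_K).\tag{13}$$

By (11) and (13), there is $c=c(\sigma)>0$ such that
$$w_{K+1}-w_K\ge c\,(w_K-w_{K-1})\qquad\text{for all }K\ge k.$$
Since $w_{k-1}=0$, induction gives
$$p(\sigma)-p_K(\sigma)\ge p_{K+1}(\sigma)-p_K(\sigma)\ge c^{K-k+1}p_k(\sigma).$$
For $K<k$ we have $p_K(\sigma)=0$. Hence $p(\sigma)-p_K(\sigma)\ge\gamma^K$ for all $K\ge1$, provided that $\gamma>0$ is small enough.

Finally, let $\pi$ be a layered $\sigma$-optimal permutation of order $n$ with $K$ layers. Since $d(\sigma,\pi)\ge p(\sigma)$, inequality (1) gives $\gamma^K\le m^2/n$. Thus $K=\Omega(\log n)$. ∎

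## 4. Bounded patterns

We use two facts from [5].

* Every layered pattern has an optimal layered permuton, that is, one in which its density is $p(\sigma)$ [5, Section 2].
* If the pattern has order at least two and no consecutive singletons, then the layers of positive length in any optimal layered permuton have total length $1$ [5, Lemma 9].

The patterns in Theorems 2 and 3 have no consecutive singletons. An optimal layered permuton is therefore described by its positive layer lengths $x=(x_j)_{j\in I}$, where $I$ is a finite or countable linearly ordered set and $|x|=1$.

The definitions of $F$ and $\Phi$ extend to positive summable families, and the density of $\sigma$ in the permuton is $F(x)\,m!/\prod_i\ell_i!$. By approximation with finite subfamilies, $x$ maximizes $F$ among all such families of sum $1$. Equivalently, $mx$ maximizes $\Phi$. In both theorems it suffices to show that $I$ is finite.

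The next lemma refines the merging argument of [5, Lemma 10].

**Lemma 8.** Let $x$ be as above, and suppose that
$$\text{for every }i<k\text{ there is }h\le i\text{ with }2\le\ell_h<\ell_i+\ell_{i+1}.\tag{A}$$
If $j\in I$ and at least $k-1$ indices are $\ge j$, then only finitely many indices are $<j$.

*Proof.* Put $\varepsilon=\min_{1\le h\le k}F_{[h+1,k]}(x_{\ge j})$. Then $0<\varepsilon\le1$.

Suppose that infinitely many indices precede $j$. Only finitely many entries exceed $\varepsilon/k$, and removing them leaves finitely many intervals of $I$. Hence there is an interval $S$ preceding $j$ that has at least two elements and whose entries are all at most $\varepsilon/k$.

Merge $S$ into a single entry. Put
$$P_i=F_{[1,i]}(x_{<S}),\qquad T_d=\sum_{u<v\text{ in }S}x_ux_v\max\{x_u,x_v\}^{d-2}\quad(d\ge2).$$
Since $|x|=1$, we have $1=P_0\ge P_1\ge\cdots$.

Embeddings that avoid $S$ are unaffected. Let $\Gamma$ be the increase in the total weight of embeddings that put exactly one layer of $\sigma$ in $S$. Layer $h$ contributes
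$$P_{h-1}\Big(\Big(\sum_{u\in S}x_u\Big)^{\ell_h}-\sum_{u\in S}x_u^{\ell_h}\Big)F_{[h+1,k]}(x_{>S})\ge0$$
to $\Gamma$. Consequently, $\Gamma\ge\varepsilon P_{h-1}T_{\ell_h}$ whenever $\ell_h\ge2$. Condition (A) forces $\ell_1\ge2$, so $\Gamma>0$.

The embeddings that are lost put at least two layers in $S$. Consider those for which the first such layer is $i$, and choose $h$ as in (A). Their total weight is at most
$$P_{i-1}T_{\ell_i+\ell_{i+1}}\le P_{h-1}\cdot\frac\varepsilon k\,T_{\ell_h}\le\frac\Gamma k.$$
There are $k-1$ choices of $i$, so merging strictly increases $F$. This is a contradiction. ∎

**Proof of Theorem 2.** Condition (A) holds: take $h=i$ if $\ell_i\ge2$, and use the hypothesis if $\ell_i=1$. It also holds for the reversed pattern.

If $I$ were infinite, we could choose an index with at least $k-1$ indices on each side. Lemma 8 and its mirror image would show that both sides are finite, a contradiction. ∎

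**Proof of Theorem 3.** Here $k=r+2$. Since $a\ge b\ge2$, the reversed pattern satisfies (A) with $h=1$. Thus every index with at least $r$ predecessors has finitely many successors.

Suppose that $I$ is infinite. Let $I_0$ be the initial segment of indices with infinitely many successors. Then $|I_0|\le r$, and $I_1=I\setminus I_0$ can be listed as $j_1>j_2>\cdots$.

Rescale so that $|x|=m$ and $x$ maximizes $\Phi$. Then $F(x)=\partial_{j_t}F(x)$ for every $t$. As $t\to\infty$, we have $x_{j_t}\to0$, so only the singleton's contribution to this derivative survives. Therefore
$$F(x)=F_{[1,r]}(x_{I_0})\sum_{j\in I_1}x_j^b.$$
Using $|I_0|\le r$, $\sum_{j\in I_1}x_j^b\le|x_{I_1}|^b$ and $t^de^{-t}\le(d/e)^d$, we obtain
$$\Phi(x)\le(a/e)^{ar}(b/e)^b.$$

Now let $x'$ consist of $r+1$ entries equal to $a$, followed by $1$ and $b$. Then
$$\Phi(x')\ge(r+1)e^{-a-1}(a/e)^{ar}(b/e)^b>\Phi(x),$$
a contradiction. ∎

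## 5. Proof of Corollary 4

**Part 1.** Theorem 1 applies for all $a\ge b+1$. The pattern $(b,1,b,\ell_4,\dots,\ell_k)$ is bounded by Theorem 2, with $h=1$ and $h'=3$.

**Part 2.** The upper bound is Theorem 1. The pattern $(b,\dots,b,1,b)$ is bounded by Theorem 2, so $a^*(r,b)\ge b+1$. If $\lfloor\ln r\rfloor>b+1$, apply Theorem 3 with $a=\lfloor\ln r\rfloor-1$.

**Part 3.** If $a=1$ or $b=1$, the pattern is unbounded by [1, Proposition 2.10]. Suppose that $a,b\ge2$. If $c\ge2$ or $a=b$, Theorem 2 applies. Otherwise, Theorem 1 applies to the pattern or to its reverse.

**Part 4.** Assume that $a>b$. The lower bound is Theorem 1.

For the upper bound, take a $K$-maximizer $x$. By (11), it has exactly $K$ entries. The proof of Lemma 5 gives $x_1>2.82$.

For $3\le j<K$, merge $x_j$ and $x_{j+1}$, and put $v=\max\{x_j,x_{j+1}\}$. The embeddings whose last layer uses the merged entry gain at least
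$$x_1^a\,u_{j-1}\,x_jx_{j+1}v^{b-2}.$$
The lost embeddings have total weight $O(x_jx_{j+1}v^{b-1})$. Maximality therefore gives $v\ge c'u_{j-1}$ for some $c'=c'(\sigma)>0$. Thus $u_{j+1}\ge(1+c')u_{j-1}$.

Since $u_2=x_2$ and $u_K\le m$, it follows that $x_2\le e^{-\Omega(K)}$. By (13), $w_K-w_{K-1}\le e^{-\Omega(K)}$. Summing these increments proves the upper bound.

**Part 5.** The pattern $(3,1,2)$ is unbounded by Theorem 1. A pattern of order at most five that satisfies the hypothesis of the conjecture either has no singleton or is $(2,1,2)$. All such patterns are bounded. ∎

**Remark.** For $b=1$, Theorem 1 gives $n_0=3$. I do not know whether every pattern $(2,1,1,\ell_4,\dots,\ell_k)$ is also unbounded. These patterns have consecutive singletons, so they lie outside the conjecture of Albert et al.
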